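\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\newtheorem*{hypothesis}{Hypothesis (J)}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\kynnos}{kynn\"os}

\title{Sealed rooms in the infinite past of Life}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limit set of Conway's Life consists of the configurations that have an infinite past. We prove that membership in it is undecidable, in fact $\Pi^0_1$-complete, for semilinear configurations. The previous lower bound was PSPACE-hardness. We also construct semilinear configurations with exactly one infinite past, along which any chosen one-dimensional reversible cellular automaton runs backwards in time. This answers a question of Salo and T\"orm\"a on universal backward computation.

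Salo and T\"orm\"a also asked whether periodic points are dense in the limit set. We obtain a negative answer, through a finite pattern that occurs in the limit set but never twice in the same column. This last result is conditional on one hypothesis about the shape of an explicit finite pattern of Gan, Li and Zhu.
\end{abstract}

\section{Introduction}

Game of Life can simulate every two-dimensional cellular automaton, so most questions about the future of a configuration are undecidable. Questions about the past are different. A pattern that looks like a computer need not have been a computer one step earlier, and universality alone says little about the \emph{limit set} $\Omega$, the set of configurations with an infinite chain of predecessors. There are intrinsically universal cellular automata whose limit sets have very simple languages \cite{GMT}.

Salo and T\"orm\"a \cite{ST22} proved that Life never reaches $\Omega$, that $\Omega$ is not sofic, and that membership in it is PSPACE-hard for finite patterns, finite configurations and periodic configurations. They left undecidability open, and asked whether $\Omega$ is transitive as a subshift and whether its totally periodic points are dense. Gan, Li and Zhu \cite{GLZ} recently showed that it is not transitive.

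In a later paper \cite{ST23}, Salo and T\"orm\"a proved it undecidable whether a periodic configuration has a predecessor. This gives no lower bound for $\Omega$, because the predecessors they construct are not known to have predecessors of their own. They asked whether there are configurations all of whose preimage chains perform universal computation backwards in time \cite[Question~4]{ST23}.

We approach these problems through one principle, used by Goucher and by Salo and T\"orm\"a \cite[Section~3.2]{ST22}: a finite region that has been sealed off for an infinite time must be moving along a cycle. They apply it to a single closed ring. We apply it first to infinitely many rooms with a common finite description, and then to a room whose side walls exist only in the past.

\subsection{The building materials}

The first material is \emph{\kynnos{}}, a doubly periodic still life from \cite{ST22}. A large enough patch of it cannot be created, so if it is present now, it has always been present. Empty rectangular holes can be cut into it, and computers can be placed in the holes.

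The second is the \emph{marker} of \cite{GLZ}. This finite pattern forces a thin vertical \emph{lane} to be present in its ancestors, and the lane is longer in older ancestors. Gan, Li and Zhu use lanes as obstacles that cannot cross. We use them as walls. For this their speed matters: a lane grows by four rows in four generations, which is the speed of light. Wherever the lane may have been broken, no effect of the break has yet reached the marker.

\subsection{Results}

Write $g$ for Life. Precise definitions are in Section~\ref{sec:def}. A configuration is \emph{semilinear} if its set of live cells is definable in Presburger arithmetic, that is, if it is made of finitely many periodic pieces with straight boundaries. This class was used for Life in \cite{ST19}. It contains the finite and the totally periodic configurations, and it is decidable whether a given pattern occurs in a given member. So an undecidable question cannot simply be hidden in the description of the configuration.

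\begin{theorem}\label{thm:undec}
It is $\Pi^0_1$-complete whether a given semilinear configuration belongs to $\Omega$. Moreover, no computable function of the description bounds the depth of the semilinear configurations outside $\Omega$.
\end{theorem}

The same construction controls an entire infinite past.

\begin{theorem}[Backward computation]\label{thm:back}
Let $F$ be a reversible one-dimensional cellular automaton of radius $r$ with a quiescent symbol. There is $T\geq 1$ such that from any finite configuration $\alpha$ of $F$ one can compute a semilinear configuration $x$ of Life, containing rooms numbered $0,1,2,\ldots$, with the following properties.
\begin{enumerate}
\item There is exactly one sequence $x=x^0,x^1,x^2,\ldots$ with $g(x^{i+1})=x^i$ for all $i$.
\item For all $t\geq0$ and $n\geq rt$, room $n$ of $x^{Tt}$ holds $F^t(\alpha)$, folded at the origin and written in a fixed block code.
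\end{enumerate}
\end{theorem}

Some such $F$ are computationally universal on finite configurations \cite{MH}, so this answers \cite[Question~4]{ST23} affirmatively. Each room follows the computation for as long as it fits, and each step is carried out in all but finitely many rooms.

The third result concerns the density of periodic points \cite[Question~4]{ST22}. It needs a property of the domain of the marker, Hypothesis~(J) of Section~\ref{sec:chimney}. Informally, (J) says that on at least one side, the marker has no seam of unspecified cells that separates its lane from the surrounding \kynnos{} along the whole height.

\begin{theorem}\label{thm:periodic}
Assume \textup{(J)}. There is a finite pattern $P$ that occurs in $\Omega$, such that no configuration of $\Omega$ contains both $P$ and a nontrivial vertical translate of $P$. Consequently, totally periodic points are not dense in $\Omega$, and no shift-invariant probability measure has support $\Omega$.
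\end{theorem}

We fall short in two ways. Theorem~\ref{thm:undec} is about infinite configurations, and the decidability of the set of finite patterns of $\Omega$ stays open. Theorem~\ref{thm:periodic} is conditional. Hypothesis~(J) involves no dynamics and can be decided from the cell lists in the appendix of \cite{GLZ}, but it is not one of their stated lemmas, and we have not checked it against those lists.

\subsection{Dependence on computer checks}

We ran no programs. The imported results are displayed as Facts, and several of them were verified by computer in the cited papers. Theorems~\ref{thm:undec} and~\ref{thm:back} use only Facts~\ref{fact:K}, \ref{fact:hole} and~\ref{fact:sim}. They do not depend on \cite{GLZ} or on (J).

\section{Definitions}\label{sec:def}

Intervals consist of integers, $0\in\N$, and distances in $\Z^2$ are in the supremum norm. A \emph{pattern} is a map $p:\dom(p)\to\{0,1\}$ with $\dom(p)\subset\Z^2$, and a \emph{configuration} is a pattern with domain $\Z^2$. Cells with value $1$ are \emph{live}. We write $p\sqsubset x$ if $x|\dom(p)=p$, with no translation allowed. The map $\sigma_{\vec v}$ moves a pattern by $\vec v$. A \emph{copy} of a pattern is its image under an isometry of $\Z^2$.

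A cell is live in $g(x)$ if exactly three of its eight neighbors are live in $x$, or if the cell itself and exactly two of its neighbors are. The map $g$ commutes with all isometries. Its fixed points are \emph{still lifes}. We put $h=g^2$, so that $g$ has radius $1$ and $h$ has radius $2$. If the live cells of $y$ are at distance at least $3$ from those of $z$, then
\begin{equation}\label{eq:sum}
g(y+z)=g(y)+g(z).
\end{equation}

The \emph{depth} of $x$ is the supremum of the $n$ such that $x$ has a $g^n$-preimage, and $\Omega$ is the set of configurations of infinite depth. For $f\in\{g,h\}$, an \emph{$f$-history} of $x$ is a sequence $(x^n)_{n\in\N}$ with $x^0=x$ and $f(x^{n+1})=x^n$. Thus the index counts steps into the past. By compactness, $x\in\Omega$ if and only if $x$ has a $g$-history, or equivalently an $h$-history. A configuration is \emph{totally periodic} if it has finitely many translates.

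Semilinear configurations are given by Presburger formulas. These can be effectively converted to and from finite unions of linear sets \cite{GS}.

\section{Proofs}

We first state the principle behind all three theorems. Let $f\in\{g,h\}$ and let $Z\subset\Z^2$ be finite. Let $\partial Z$ be the set of cells outside $Z$ whose distance from $Z$ is at most the radius of $f$. A pattern $\beta$ on $\partial Z$ defines a self-map $\phi_\beta$ of $\{0,1\}^Z$: surround a pattern by $\beta$ and apply the local rule of $f$ at the cells of $Z$.

\begin{lemma}\label{lem:sealed}
Let $(x^n)$ be an $f$-history with $\beta\sqsubset x^n$ for all $n\geq n_0$. Then $\{x^n|Z : n\geq n_0\}$ is a full cycle of $\phi_\beta$, and $x^{n+1}|Z$ is the predecessor of $x^n|Z$ on this cycle for all $n\geq n_0$.
\end{lemma}

\begin{proof}
For $n\geq n_0$ we have $\phi_\beta(x^{n+1}|Z)=x^n|Z$. Hence all these patterns lie in the finite set $\bigcap_k\phi_\beta^k(\{0,1\}^Z)$, which $\phi_\beta$ permutes. They form an orbit of the inverse permutation.
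\end{proof}

\subsection{Walls}

By \emph{\kynnos{}} we mean any copy of the still life obtained by repeating the block
\[
Q=\begin{matrix}
0&0&1&1&0&1\\
0&0&1&0&1&1\\
1&1&0&0&0&0\\
0&1&0&1&1&0\\
1&0&0&1&1&0\\
1&1&0&0&0&0
\end{matrix}
\]
in both directions. Numbering rows and columns from $0$ modulo $6$, we have $Q_{i,j}=Q_{1-i,1-j}$. So \kynnos{} is invariant under the half-turns $\vec v\mapsto\vec z-\vec v$ for all $\vec z$ in some coset of $6\Z^2$.

\begin{fact}[{\cite[Lemma~21]{ST22}}]\label{fact:K}
There is a subpattern $K$ of \kynnos{}, whose domain is a $28\times22$ rectangle with eight cells removed at each corner, such that $K\sqsubset g(y)$ implies $K\sqsubset y$ for every configuration $y$.
\end{fact}

The same holds for all copies of $K$. The domain of $K$ contains a $6\times6$ square. So if $x$ agrees with \kynnos{} within distance $28$ of a cell, then that cell is covered by a copy of $K$ in $x$, and its value is constant along every history of $x$.

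\begin{fact}[{\cite[Section~3.2]{ST22}}]\label{fact:hole}
There is a constant $b$ such that for arbitrarily large $a$, some still life is empty on $[0,a)^2$ and agrees with \kynnos{} outside $[-b,a+b)^2$.
\end{fact}

These are the stable rings of \cite{ST22}, with the \kynnos{} continued outwards. By symmetry, they exist for each orientation of \kynnos{}. We need a family of holes with a uniform description.

\begin{lemma}\label{lem:holes}
For each orientation of \kynnos{} there are a \kynnos{} configuration $\kappa$ of that orientation, constants $a,\pi\geq1$, and still lifes $H_{k,l}$ for $k\in\N$ and $l\in\N\cup\{\infty\}$, such that $H_{k,l}$ is empty on $[0,a+k\pi)\times[0,a+l\pi)$ and agrees with $\kappa$ outside
\[
R_{k,l}=[-b,a+k\pi+b)\times[-b,a+l\pi+b).
\]
The set $\{(k,l,\vec v)\in\N^2\times\Z^2 : H_{k,l}(\vec v)=1\}$ is Presburger definable.
\end{lemma}

\begin{proof}
Take a still life $H$ from Fact~\ref{fact:hole}, and let $\kappa$ be its background. For $i\in[0,a-2]$ divisible by $6$, the pair of columns $i,i+1$ of $H$ is determined by $4b$ cells. If $a$ is large, two such pairs are equal, say at $i<j$. Likewise two pairs of rows are equal, at $i'<j'$. Put $\pi=(j-i)(j'-i')$ and
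\[
\theta_k(u)=\begin{cases}
u, & u<i,\\
i+\bigl((u-i)\bmod(j-i)\bigr), & i\leq u<i+k\pi,\\
u-k\pi, & u\geq i+k\pi.
\end{cases}
\]
Define $\theta'_l$ in the same way from $i',j'$, and let $H_{k,l}(u,v)=H(\theta_k(u),\theta'_l(v))$.

Since the pairs of columns and rows are equal, every $3\times3$ block of $H_{k,l}$ occurs in $H$. Hence $H_{k,l}$ is a still life. The maps $\theta_k$ and $\theta'_l$ preserve residues modulo $6$, so the background is still $\kappa$. The remaining claims are immediate from the formula.
\end{proof}

\subsection{The staircase}

We now stack infinitely many holes of equal height and linearly growing width. To fill them, we use Goucher's form of intrinsic universality.

\begin{fact}[{\cite[Chapter~12]{JG}; see also \cite[Section~3.2]{ST22}}]\label{fact:sim}
Let $f$ be a cellular automaton on $\Sigma^{\Z^2}$ with a quiescent symbol $0$. There are $m,T\geq1$ and an injection $\tau$ from $\Sigma$ to the binary $m\times m$ blocks such that $\tau(0)$ is empty and $g^T\circ\tau=\tau\circ f$, where $\tau$ acts cell by cell.
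\end{fact}

A \emph{tape automaton} is a one-dimensional cellular automaton $f$ with a symbol $0$ such that a cell is $0$ after a step if and only if it was $0$ before. It acts on \emph{tapes}, the nonempty finite words of nonzero symbols, which we regard as surrounded by zeros. It preserves their length.

Fix a tape automaton $f$ and a nonzero symbol $\diamond$. Apply Fact~\ref{fact:sim} to $f$ acting on each row separately. For a tape $w$, let $\tau(w)$ be the encoding of the configuration that has $w$ on row $0$, starting at the origin, and zeros elsewhere. At times divisible by $T$, the live cells in the orbit of $\tau(w)$ lie in $[0,m|w|)\times[0,m)$. At all times they are therefore within distance $T$ of this rectangle.

Given a tape $u$, put $w_n=u\diamond^n$ for $n\in\N$. Choose $k,l\in\N$ and $d\in6\N$ with
\[
a+k\pi\geq m|u|+2T+6,\qquad a+l\pi\geq m+2T+6,\qquad d\geq a+l\pi+2b+60.
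\]
\emph{Room $n$} is the rectangle $R_n=R_{k+mn,l}+(0,nd)$. Let $z$ agree with $\sigma_{(0,nd)}H_{k+mn,l}$ on $R_n$ for each $n$, and with $\kappa$ elsewhere. Consecutive rooms have at least $60$ rows between them, so $z$ is a still life. For any tapes $v_n$ with $|v_n|=|w_n|$, define
\[
S(v_0,v_1,\ldots)=z+\sum_{n\in\N}\sigma_{(T+3,\,T+3+nd)}\tau(v_n).
\]
The margins ensure that \eqref{eq:sum} applies at all times. Under $g$, the walls stay fixed and each $\tau(v_n)$ evolves as it would in empty space. In particular,
\begin{equation}\label{eq:forward}
g^T(S(v_0,v_1,\ldots))=S(f(v_0),f(v_1),\ldots).
\end{equation}

Put $x_u=S(w_0,w_1,\ldots)$. The position and size of room $n$, and the extent of the repeated block $\tau(\diamond)$ in it, are affine functions of $n$. By Lemma~\ref{lem:holes}, $x_u$ is semilinear, and a formula for it can be computed from $u$.

\begin{lemma}\label{lem:stairs}
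We have $x_u\in\Omega$ if and only if every $w_n$ lies on a cycle of $f$. In that case $x_u$ has exactly one $g$-history $(x^i)$, and
\begin{equation}\label{eq:backward}
x^{Tt}=S(f^{-t}(w_0),f^{-t}(w_1),\ldots)\qquad(t\in\N),
\end{equation}
where the inverses are taken along the cycles.
\end{lemma}

\begin{proof}
If every $w_n$ lies on a cycle, then \eqref{eq:forward} shows that \eqref{eq:backward} defines a history.

Conversely, let $(x^i)$ be any $g$-history of $x_u$, and put $Z_n=R_n+[-28,28]^2$. A cell outside $\bigcup_nZ_n$ sees only \kynnos{} within distance $28$, so it is constant along the history. This applies to every cell of every $\partial Z_n$. By Lemma~\ref{lem:sealed} with $\beta=\kappa|\partial Z_n$, the pattern $x_u|Z_n$ lies on a cycle of $\phi_\beta$, and $x^i|Z_n$ is its $i$th predecessor on that cycle. This determines every cell of every $x^i$, so the history is unique.

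The forward orbit of $x_u$ also keeps the values $\beta$ on $\partial Z_n$. Its restriction to $Z_n$ is therefore the $\phi_\beta$-orbit of $x_u|Z_n$, which has some period $p\geq1$. Looking at time $pT$ and using the injectivity of $\tau$, we get $f^p(w_n)=w_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
By compactness, $x\in\Omega$ if and only if for every $n$ the pattern $x|[-n,n]^2$ has a $g^n$-preimage. For semilinear $x$ this is a $\Pi^0_1$ condition.

For hardness, fix a Turing machine $M$ with a $\Sigma^0_1$-complete halting problem. It has one head on a right-infinite tape, with a read-only input track and an initially blank work track. We may assume that $M$ never tries to leave the tape on the left, that its initial state is not halting, and that it visits every cell if it does not halt. To arrange the last property, let it mark one new cell after each step of the original computation.

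Let $f$ be a tape automaton that behaves as follows on tapes with exactly one head.
\begin{itemize}
\item It runs $M$. In a halting state, nothing changes.
\item If the head would move onto the $0$ at the right end, it stays in place and enters a new state, \emph{reset}.
\item A reset head blanks the work track of its cell. It then moves left, unless its left neighbor is $0$, in which case it enters the initial state of $M$.
\end{itemize}
Let $\diamond$ be the symbol with two blank tracks and no head. Given an input, let $u$ be the tape that holds it, with a blank work track and the head on the first cell in the initial state.

If $M$ does not halt on this input, then on every $w_n$ the head reaches the right end, resets the tape, and restores $w_n$. If $M$ halts, then for large $n$ the tape $w_n$ evolves into a fixed tape different from $w_n$, so it is not on a cycle. By Lemma~\ref{lem:stairs}, $x_u\in\Omega$ if and only if $M$ does not halt.

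For the last claim, suppose that $M$ halts, and let $n^*$ be the least $n$ such that the computation fits on $w_n$. For $n<n^*$ the tape $w_n$ lies on a cycle. For $n\geq n^*$ it has an $f^{n^*}$-preimage, obtained by letting a reset head approach the first cell over a blank work track. By \eqref{eq:forward}, $x_u$ has depth at least $n^*$. A computable bound on finite depths would thus give a computable bound on the space used by halting computations of $M$, and this would decide its halting problem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:back}]
Let $A$ be the alphabet of $F$ and $\flat$ its quiescent symbol. The tape
\[
(\gamma_0,\gamma_{-1})(\gamma_1,\gamma_{-2})\cdots(\gamma_{s-1},\gamma_{-s})
\]
over $A^2$ represents a configuration $\gamma\in A^\Z$ of period $2s$, folded at the origin. Let $f$ act on such tapes as $F^{-1}$ acts on the configurations they represent. This is a tape automaton over $A^2\cup\{0\}$: the map $F^{-1}$ is a cellular automaton, and a cell finds its neighbors in $\gamma$ by following its track and turning onto the other track at each $0$. Since $f$ permutes the tapes of each length, every tape lies on a cycle.

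Choose $s\geq1$ such that $\alpha$ equals $\flat$ outside $[-s,s-1]$. Let $u$ be the folding of $\alpha|[-s,s-1]$, let $\diamond=(\flat,\flat)$, and put $x=x_u$. By Lemma~\ref{lem:stairs}, $x$ has exactly one history. Room $n$ of $x^{Tt}$ holds the folding of $F^t(\gamma)$, where $\gamma$ has period $2(s+n)$ and agrees with $\alpha$ on $[-s-2n,s+2n-1]$. If $n\geq rt$, then $F^t(\gamma)$ agrees with $F^t(\alpha)$ on $[-s-n,s+n-1]$, and $F^t(\alpha)$ equals $\flat$ outside this interval.
\end{proof}

\subsection{The chimney}\label{sec:chimney}

The pattern $P$ of Theorem~\ref{thm:periodic} is the bottom of a chimney. It shows two markers joined by a floor of \kynnos{}, and above the floor a copy of $K$ that is about to be destroyed. The cause of the destruction can have come down the chimney from infinity. A second $P$ higher up would put a lid on the chimney, and in a sealed room nothing happens for the first time.

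\begin{fact}[{\cite[Section~3.2, Theorem~3.1, Lemmas~3.5, 3.7 and~3.8]{GLZ}}]\label{fact:GLZ}
There are a configuration $c$ and a finite pattern $U\sqsubset c$, the marker, with the following properties.
\begin{enumerate}
\item We have $h(c)=c$, and $c$ has vertical period $12$. It agrees with \kynnos{} on a west half-plane and on an east half-plane.
\item If $U\sqsubset h(y)$, then $U\sqsubset y$.
\item If $U\sqsubset h^n(y)$ and $n\geq2j\geq0$, then $y$ agrees with $c$ on $[15,17]\times[-12-4j,31+4j]$.
\end{enumerate}
\end{fact}

The \emph{lane} is $c|[15,17]\times\Z$. Taking $j=\lfloor n/2\rfloor$, we see that $n$ steps of $h$ into the past, the lane is forced on the rows
\begin{equation}\label{eq:lane}
[-10-2n,\;29+2n].
\end{equation}
This interval grows exactly as fast as the light cone of $h$.

Call a cell \emph{loose} if it is covered neither by a translate $\sigma_{(0,12j)}U$ with $j\in\Z$, nor by a copy of $K$ contained in $c$. The loose cells form a vertically periodic subset of a strip of finite width. The \emph{clusters} of a set of cells are its connected components when cells at distance at most $2$ are adjacent.

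\begin{hypothesis}
On at least one side of the lane, all clusters of loose cells are finite.
\end{hypothesis}

For example, (J) holds if the domain of $U$ contains two adjacent rows all the way from the lane to the region covered by copies of $K$ on one side. We use only the properties listed in Fact~\ref{fact:GLZ}, so $U$ may also be replaced by any larger finite subpattern of $c$ that satisfies item~2.

The event at the bottom of the chimney is built from two known reactions.

\begin{fact}\label{fact:reactions}\leavevmode
\begin{enumerate}
\item There is a finite still life containing $K$, and a glider arriving from infinity, whose collision destroys this occurrence of $K$ \textup{\cite[Section~3.2]{ST22}}.
\item There is a finite still life, Playle's Snark, that turns a suitably aimed glider by a right angle and is restored in bounded time \textup{\cite{JG}}.
\end{enumerate}
\end{fact}

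\begin{lemma}\label{lem:messenger}
There are a $g$-history $(s^n)$, a copy $K'$ of $K$, and $J\in\N$, such that $K'\sqsubset s^0$, $K'\not\sqsubset h(s^0)$, and the live cells of every $s^n$ lie in $[-J,J]\times[-J,\infty)$.
\end{lemma}

\begin{proof}
Rotate the collision of Fact~\ref{fact:reactions} so that the glider travels southeast, and let $K'$ be the rotated patch. By Fact~\ref{fact:K}, it never returns once destroyed. Let time $0$ be the last time it is present. Up to time $2$, all live cells except those of the approaching glider lie in a fixed square.

Two gliders traveling in the same direction differ by a translation in space and time. So near any point on the path of a southeast glider we can place a copy of the Snark that produces exactly this glider from a southwest one. The same holds with east and west exchanged.

Take a large $j$. Follow the glider back to column $-j$ and place a Snark there. Follow the new glider back to column $j$, place another Snark, and continue forever. Each leg between Snarks rises by $2j+O(1)$ rows and takes $8j+O(1)$ steps. For large $j$, each Snark is far from the other Snarks, from the square, and from the legs that do not end at it. By \eqref{eq:sum}, we get an orbit defined at all negative times. It lies in a half-strip of the required form, and the collision is unchanged.
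\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Reflecting in column $16$ if necessary, assume that (J) holds east of the lane. By vertical periodicity, the clusters of loose cells on that side have diameter at most some $\lambda$. Choose $e>18$ such that $\dom(U)$ and all loose cells lie west of column $e$, and $c$ agrees with a \kynnos{} configuration $\kappa$ from column $e$ eastwards.

\medskip\noindent\emph{A configuration in $\Omega$.}
Choose a half-turn $\rho(\vec v)=(W,W')-\vec v$ that fixes $\kappa$, with $0\leq W'<6$ and $W$ large. Both $c$ and $\rho c$ agree with $\kappa$ on the columns $[e,W-e]$. Glue them along these columns, with $c$ on the west. By Lemma~\ref{lem:holes}, we can cut into this common part a translate of the hole $H_{k,\infty}$, changing only cells in
\[
[e+5,W-e-5]\times[30,\infty).
\]
Here $k$ can be as large as we like if $W$ is large enough. Call the result $z$. Every $5\times5$ block of $z$ occurs in $c$, in $\rho c$ or in $H_{k,\infty}$, so $h(z)=z$. The hole is empty in $g(z)$ as well.

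Translate the history of Lemma~\ref{lem:messenger}, together with $K'$, so that its half-strip lies in the empty part of the hole with a margin of six cells. By \eqref{eq:sum}, $(z+s^{2n})_{n\in\N}$ is an $h$-history of $y=z+s^0$. Thus
\[
y\in\Omega,\qquad K'\sqsubset y,\qquad K'\not\sqsubset h(y).
\]

\medskip\noindent\emph{The floor.}
The two lanes of $y$ occupy the columns $[15,17]$ and $[W-17,W-15]$. Let $C=[18,W-18]\times\Z$ be the strip between them, and let
\[
\Gamma=[18,W-18]\times[-\lambda-4,0].
\]
Let $A$ be the set of cells of $\Gamma$ that are neither loose nor $\rho$-images of loose cells.

Every cell of $A$ is covered by a copy of $U$ or $K$ contained in $y$. Indeed, consider a cell of $A$ in a column at most $W/2$. It is covered by a vertical translate of $U$ or a copy of $K$ contained in $c$. The former lies west of column $e$. The latter lies west of column $W-e$ and below row $30$. In both regions $y$ agrees with $c$. For the other cells of $A$, use $\rho c$.

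Next, $A$ blocks the strip:
\begin{quote}
$(*)$ No path in $C\setminus A$ with steps of length at most $2$ joins a cell above $\Gamma$ to a cell below $\Gamma$.
\end{quote}
Such a path would contain a subpath in $\Gamma\setminus A$ from a row at least $-1$ to a row at most $-\lambda-3$. The loose cells are far from their $\rho$-images, so this subpath would lie in one cluster of loose cells east of the lane, or in the $\rho$-image of one. This contradicts the choice of $\lambda$.

\medskip\noindent\emph{The pattern.}
Choose $\ell$ such that $\dom(K')$ lies in the rows $[1,\ell-2]$, and put $N_0=\ell+\lambda+5$. Let $P=y|[-L,L]^2$, where $L$ is so large that:
\begin{enumerate}
\item[(a)] each cell of $A$ is covered by a copy of $U$ or $K$ contained in $P$;
\item[(b)] $P$ contains $\sigma_{(0,12j)}U$ and $\rho\sigma_{(0,12j)}U$ for all $|j|\leq\ell$;
\item[(c)] $\dom(P)$ contains all cells within distance $2$ of $\dom(K')$;
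\item[(d)] for $1\leq N\leq N_0$, the patterns $P$ and $\sigma_{(0,N)}P$ disagree at some cell.
\end{enumerate}
Condition (d) can be met because $y$ has no vertical period: the hole contains an empty $6\times6$ square, and the \kynnos{} below it does not. Since $y\in\Omega$, the pattern $P$ occurs in $\Omega$.

Suppose that $x\in\Omega$ contains $P$ and $\sigma_{(0,N)}P$ with $N\neq0$. Exchanging the two if necessary, we may assume $N>0$, and then $N>N_0$ by (d). Let $(x^n)$ be an $h$-history of $x$, and put $A'=A\cup(A+(0,N))$. By (a) and Facts~\ref{fact:K} and~\ref{fact:GLZ},
\begin{equation}\label{eq:frozen}
x^n|A'=x|A'\quad\text{and}\quad K'\sqsubset x^n\qquad\text{for all }n\geq0.
\end{equation}
By (b) and \eqref{eq:lane}, for all $n\geq0$,
\begin{equation}\label{eq:cone}
x^n\text{ agrees with both lanes of }y\text{ on the rows }I_n=[-\ell-2n,\ell+2n].
\end{equation}

\medskip\noindent\emph{The room in the distant past.}
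Let $Z$ be the cluster of $C\setminus A'$ that contains the rectangle of cells between $\Gamma$ and $\Gamma+(0,N)$. It contains $\dom(K')$, and it is finite by $(*)$ and its translate. Take $\partial Z$ with respect to $h$. Each cell of $\partial Z$ belongs to $A'$ or to one of the lanes. Define $\beta$ on $\partial Z$ by the values of $x$ on $A'$ and those of $y$ on the lanes.

By \eqref{eq:frozen} and \eqref{eq:cone}, there is $n_0$ with $\beta\sqsubset x^n$ for all $n\geq n_0$. By Lemma~\ref{lem:sealed}, the patterns $x^n|Z$ with $n\geq n_0$ form a full cycle of $\phi_\beta$. By \eqref{eq:frozen}, every pattern on this cycle contains $K'$.

\medskip\noindent\emph{Returning to the present.}
In the last $n_0$ steps the lanes may have been broken, so $x|Z$ need not lie on the cycle. We show that this makes no difference near $K'$. Put $x^{-1}=h(x)$ and $I_{-1}=[-\ell+2,\ell-2]$, and define
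\[
q^n=\phi_\beta^{\,n_0-n}(x^{n_0}|Z)\qquad(-1\leq n\leq n_0).
\]
We claim that $q^n$ and $x^n$ agree on $Z\cap(\Z\times I_n)$. This is clear for $n=n_0$. Suppose it holds for some $n\geq0$, and let $\vec v\in Z\cap(\Z\times I_{n-1})$. Every cell within distance $2$ of $\vec v$ lies in $\Z\times I_n$. If it is in $Z$, then $x^n$ agrees there with $q^n$ by induction. Otherwise it is in $\partial Z$, and $x^n$ agrees there with $\beta$ by \eqref{eq:frozen} and \eqref{eq:cone}. Applying the local rule of $h$ gives $x^{n-1}(\vec v)=q^{n-1}(\vec v)$, which proves the claim.

The pattern $q^{-1}$ lies on the cycle, so it contains $K'$. By the claim, $K'\sqsubset h(x)$. But by (c), $h(x)$ and $h(y)$ agree on $\dom(K')$, and $K'\not\sqsubset h(y)$. This contradiction proves the first assertion.

A totally periodic configuration has a vertical period. So the nonempty open subset $\{x\in\Omega : P\sqsubset x\}$ of $\Omega$ contains no totally periodic point. Its vertical translates are pairwise disjoint, so it has measure zero for every shift-invariant probability measure on $\Omega$.
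\end{proof}

\section{What remains open}

Theorem~\ref{thm:undec} needs finite rooms of unbounded size. A totally periodic system of walls cannot provide them, since a finite room cannot contain two cells that differ by a period. A finite pattern specifies the contents of only finitely many rooms. The next two questions therefore seem to require a way of controlling the past of a region that is not sealed. The first is from \cite{ST22}.

\begin{question}
Is the set of finite patterns occurring in $\Omega$ undecidable?
\end{question}

\begin{question}
Is membership in $\Omega$ undecidable for totally periodic configurations?
\end{question}

Our argument does not stop the pattern of Theorem~\ref{thm:periodic} from repeating horizontally. Combining it with its quarter-turn does not help, because perpendicular lanes cannot coexist \cite{GLZ}.

\begin{question}
Is there a finite pattern that occurs in $\Omega$, but at most once in each configuration of $\Omega$?
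\end{question}

\end{document}
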